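\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\cI}{\mathcal I}
\newcommand{\cA}{\mathcal A}
\newcommand{\fs}{\mathfrak s}

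\title{Global-in-Time Nonrelativistic Limit and KAM Tori for the Complex Klein--Gordon Equation in Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that the nonrelativistic limit of the cubic complex Klein--Gordon equation holds uniformly for all times along small quasi-periodic solutions, on every flat torus of every dimension, with any number of frequencies and without external parameters. For generic excited modes and most amplitudes, one fixed solution of the cubic NLS is the uniform limit of Klein--Gordon solutions as the speed of light $c$ tends to infinity through a set of density one. The error is of order $c^{-2}$ in every $C^r$ norm, this order is optimal, and it is the first term of a complete expansion that is also uniform in time. Earlier results of this type were confined to the circle. The proof is a multiscale analysis of the linearized operator that is uniform up to $c=\infty$.
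\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The problem and the main result}

Let $\T^d$ be a flat torus of dimension $d\ge1$, and let $\LL\subset\R^d$ be the lattice of the wave vectors $k$ for which $e^{\iu k\cdot x}$ is defined on $\T^d$. We study
\begin{equation}\label{KG}
c^{-2}\partial_{tt}u-\Delta u+c^2u+\lambda|u|^2u=0,\qquad \lambda\in\{\pm1\},\qquad u:\R\times\T^d\to\mathbb C,
\end{equation}
as $c\to\infty$. With $u=e^{-\iu c^2t}\psi$ and $h:=c^{-2}$, the equation becomes
\begin{equation}\label{NLSW}
h\,\partial_{tt}\psi-2\iu\partial_t\psi-\Delta\psi+\lambda|\psi|^2\psi=0 .
\end{equation}
This is a singular perturbation of the cubic Schr\"odinger equation
\begin{equation}\label{NLS}
2\iu\partial_t\psi+\Delta\psi-\lambda|\psi|^2\psi=0 .
\end{equation}

Convergence on bounded time intervals is classical. For infinite times, the relativistic correction makes each mode drift in phase by an amount of order $ht$, and on a torus nothing disperses. Bambusi, Belloni and Giuliani \cite{BBG} discovered that the drift can be cancelled on KAM tori, by tuning the amplitudes so that the two equations have the same frequencies. They treated the real equation on the circle. Belloni \cite{Bel} treated two-frequency tori of \eqref{KG} on the circle, and obtained convergence to a fixed limit along subsequences of values of $c$.

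Both proofs rest on KAM schemes for the one-dimensional spectrum. For $d\ge2$ the frequencies $c\sqrt{c^2+|k|^2}$ accumulate in large clusters with shrinking gaps, and these schemes do not apply. We prove here that the uniform limit holds in every dimension, including the physical dimension three.

Fix $n\ge2$ and sites $j_1,\dots,j_n\in\LL$. For $m\in\Z^n$ put
\[
Jm:=\sum_am_aj_a,\qquad \pi(m):=\sum_am_a,\qquad |m|:=\max_a|m_a|,\qquad \Gamma:=\{m\in\Z^n:\pi(m)=0\}.
\]
We call the sites \emph{generic} if
\begin{equation}\label{G}
Jm\cdot Jm'\ne0\qquad\text{for all } m,m'\in\Gamma\setminus\{0\}\text{ with }|m|,|m'|\le L_n:=13(2n+1)^4 .
\end{equation}
Each of these finitely many expressions is a nonzero polynomial in $(j_1,\dots,j_n)$, as one sees by taking the $j_a$ on a line. Hence generic sites have density one in $\LL^n$.

For $\e>0$ and $I\in Q:=[1,2)^n$ we prescribe the frequencies
\begin{equation}\label{omega}
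\omega_a=\omega_a(I):=\frac{|j_a|^2}{2}+\frac{\lambda\e}{2}\Big(2\sum_bI_b-I_a\Big),\qquad a=1,\dots,n .
\end{equation}
They do not depend on $c$. Let $\mathcal G$ be the Gevrey space of the functions $\Psi(\varphi)=\sum_{\pi(\ell)=1}\Psi_\ell e^{\iu\ell\cdot\varphi}$ on $(\R/2\pi\Z)^n$ with $\|\Psi\|_{\mathcal G}:=\sum e^{\sqrt{|\ell|}}|\Psi_\ell|<\infty$.

\begin{theorem}\label{thm1}
Fix $\T^d$, $\lambda$, generic sites $j_1,\dots,j_n$ and $\gamma\in(0,1)$. There are $\beta,\e_*,C_*>0$ with the following property. For each $\e\in(0,\e_*)$ there are $h_*>0$ and a Borel set $\cW\subset Q\times[0,h_*]$ whose sections $\cW_h\subset Q$ satisfy
\begin{equation}\label{meas}
|Q\setminus\cW_h|\le\gamma\quad(0\le h\le h_*),\qquad |\cW_0\setminus\cW_h|\le e^{-(\log1/h)^\beta}\quad(0<h\le h_*),
\end{equation}
and the following holds.

\emph{(i)} For $I\in\cW_h$ the vector $\omega(I)$ is Diophantine, and there is $\Psi_{h,I}\in\mathcal G$ with
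\[
\Big\|\Psi_{h,I}-\sum_a\sqrt{\e I_a}\,e^{\iu\varphi_a}\Big\|_{\mathcal G}\le C_*\e^{3/2}
\]
such that
\[
\psi_{h,I}(t,x):=\Psi_{h,I}(j_1\cdot x-\omega_1t,\dots,j_n\cdot x-\omega_nt)
\]
solves \eqref{NLSW}. Thus $\psi_{0,I}$ solves \eqref{NLS}, and for $h=c^{-2}$ the function $u_{c,I}:=e^{-\iu c^2t}\psi_{h,I}$ solves \eqref{KG} and has frequency vector $c^2(1,\dots,1)+\omega$.

\emph{(ii)} For $I\in\cW_0$ there are $\Psi_I^{(1)},\Psi_I^{(2)},\dots\in\mathcal G$ such that, whenever $I\in\cW_0\cap\cW_h$ and $r\ge1$,
\begin{equation}\label{expansion}
\Big\|\Psi_{h,I}-\Psi_{0,I}-\sum_{i=1}^{r-1}h^i\Psi_I^{(i)}\Big\|_{\mathcal G}\le C_rh^r .
\end{equation}
The constants $C_r$ depend on $\e$, but not on $I$ or $h$.
\end{theorem}

The second estimate in \eqref{meas} allows us to fix the Schr\"odinger solution first and then let $c\to\infty$.

\begin{theorem}[Nonrelativistic limit in any dimension]\label{thm2}
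In the setting of Theorem~\ref{thm1}, for almost every $I\in\cW_0$ the set $\mathcal V_I:=\{c\ge h_*^{-1/2}:I\in\cW_{c^{-2}}\}$ satisfies
\[
\int_{[1,\infty)\setminus\mathcal V_I}\frac{dc}{c}<\infty .
\]
In particular it has density one. For all $c\in\mathcal V_I$ and $r\ge0$,
\begin{equation}\label{limit}
\sup_{t\in\R}\big\|e^{\iu c^2t}u_{c,I}(t)-\psi_{0,I}(t)\big\|_{C^r(\T^d)}\le C_r\,c^{-2}.
\end{equation}
The rate is optimal: there is $C>0$ such that, for all $c\ge1$, every global solution $u$ of \eqref{KG} satisfies $\|e^{\iu c^2t}u-\psi_{0,I}\|_{L^\infty(\R\times\T^d)}\ge C^{-1}c^{-2}$.

Finally, given a sequence $c_i\ge\exp(i^b)$ with $b>0$, almost every $I\in\cW_0$ has $c_i\in\mathcal V_I$ for all large $i$.
\end{theorem}

\begin{remark}[Scope]
The general limit of \eqref{KG} is a system for two envelopes, carried by $e^{\mp\iu c^2t}$ \cite{MN}. We treat the solutions for which one of the two envelopes vanishes; complex conjugation exchanges them. The tori of \cite{Bel} have one mode in each envelope, and those of \cite{BBG} are real, so these are not special cases of ours. In dimension $d\ge2$ such solutions meet further resonances at wave numbers $|k|\gtrsim c$, which we do not treat. We make no claim about linear stability, nor about the values $c\notin\mathcal V_I$.
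\end{remark}

\subsection{Related literature}

For the limit on bounded or long time intervals we refer to \cite{MNO,MN,FS,Pas} and to the survey in \cite{Bel}. On compact domains, the results valid for all times that we know of are \cite{BBG,Bel} and the work of Cong, Li and Wu \cite{CLW}. The latter concerns almost periodic solutions with a convolution potential as external parameter, and includes convergence along sequences $c_i\ge i^2$. All three are one-dimensional. A uniform-in-time inviscid limit for forced fluids was proved in \cite{FM}.

Quasi-periodic solutions in higher dimension were first constructed by Bourgain \cite{Bou98,Bou05}, who developed the method of Craig and Wayne \cite{CW}; see also \cite{EK,BB12,BB13}. These results use external parameters or forcing. For the parameter-free equation \eqref{NLS} on the standard torus, existence is due to Wang \cite{Wan16} and to Procesi and Procesi \cite{PP12,PP15}, so the case $h=0$ of Theorem~\ref{thm1} is essentially known. For autonomous wave equations, Berti and Bolle \cite{BB20} use a non-degenerate multiplicative potential, and Wang \cite{WanKG} treats unit mass with a regularized nonlinearity. To our knowledge, Theorem~\ref{thm1}(i) is new for $d\ge2$ and general $n$ even at a fixed value of $c$.

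Our proof owes much to these works. The matching of frequencies comes from \cite{BBG}. From \cite{Bou98} and \cite[Chapters 19--20]{Bou05} come the bound on chains of singular sites, the use of eigenvalue variation at high frequencies and of Cartan's lemma at low ones, and the semialgebraic exclusion of double resonances. Obtaining monotonicity from a dilation is an idea of \cite{BB13}. Finite resonant blocks for generic sites, and their invertibility by a parity argument, come from \cite{PP12}; see also \cite{Wan16}. We prove all the versions we need, since they must hold uniformly in both $\e$ and $c$.

\subsection{Organization of the paper and outline of the proof}

Section~\ref{s2} turns \eqref{NLSW} into an equation on a lattice. Section~\ref{s3} studies the sites where its symbol is small. The symbol vanishes on a paraboloid for $h=0$ and on a hyperboloid for $h>0$, and the main point is a separation property that is uniform across this transition.

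Section~\ref{s4} solves the equation by a Newton scheme. The frequency is fixed throughout, and $h$ is one more analytic parameter. Parameters are kept or discarded in small cubes, so that $(I,0)$ and $(I,h)$ share the same construction up to a scale that tends to infinity as $h\to0$. This gives the comparison between the two equations.

Section~\ref{s5} estimates the linearized operator at all scales. At high time frequency $\theta$, the operator divided by $\theta$ is monotone in $\theta$, on both sheets of the hyperboloid and uniformly in $h$. At low frequency there is no monotonicity, but only polynomially many wave vectors matter, and we use analyticity instead. Section~\ref{s6} contains the measure estimates and Section~\ref{s7} concludes.

\medskip\noindent\textbf{Notation.}
The vectors $e_1,\dots,e_n$ are the standard basis of $\Z^n$. We write $\one_A$ and $\one_m$ for indicator functions, $\Lambda_N:=\{m\in\Z^n:|m|\le N\}$, and
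\[
\|f\|_s:=\sum_me^{s\sqrt{|m|}}|f(m)|,\qquad 0\le s\le2 .
\]
These are algebra norms for the convolution. The usual sequence norms are written $\|\cdot\|_{l^2}$ and $\|\cdot\|_{l^\infty}$.

We choose first a large power of two $M_0$, depending on $\gamma$; then $\e\le M_0^{-1}$, small in terms of $M_0$; and last $h_*$, small in terms of $\e$. Up to Section~\ref{s6}, constants $C$ depend only on the torus and the sites, and exponents $C$ only on $n$ and $d$. Constants $C_*$ may also depend on $M_0$.

\section{The complex Klein--Gordon equation and its lattice formulation}\label{s2}

We write $h=\e^2\mu$, and take $p=(I,\mu)\in Q\times[0,1)$ as parameter. A \emph{point} is a triple $y=(k,\theta,q)\in\LL\times\R\times\Z$. The group $\Z^n$ acts on points by
\[
y+m:=(k+Jm,\ \theta+\omega\cdot m,\ q+\pi(m)).
\]
Let $Y$ be the set of points with $q=\pm1$. On $Y$ we define
\[
\sigma(y):=|k|^2-2q\theta-h\theta^2,\qquad D(y):=\sigma(y)/\e .
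\]
The \emph{sites} of a point $y$ are the elements of $\cS_y:=\{m:y+m\in Y\}$; they form two cosets of $\Gamma$. For an even sequence $V$ on $\Z^n$, consider the symmetric matrix
\[
H^y_V(m,m'):=D(y+m)\one_{m=m'}+V(m-m'),\qquad m,m'\in\cS_y .
\]
The matrix $H_V^{y+m}$ is a translate of $H_V^y$. Whenever $y$ is fixed, $\Lambda_N$ stands for $\Lambda_N\cap\cS_y$.

Let $o:=(0,0,0)$ and $\cS:=\cS_o=\{\ell:\pi(\ell)=\pm1\}$. Given a real even sequence $U$ on $\cS$ with $\|U\|_1<\infty$, put
\begin{equation}\label{PsiU}
\Psi(\varphi):=\sqrt\e\sum_{\pi(\ell)=1}U(\ell)e^{\iu\ell\cdot\varphi}.
\end{equation}
On $\{\pi=1\}$, the Fourier coefficients of $|\Psi|^2\Psi$ are $\frac13\e^{3/2}\,U*U*U$. Therefore $\Psi((j_a\cdot x-\omega_at)_a)$ solves \eqref{NLSW} if
\begin{equation}\label{F}
F(U)(\ell):=D(o+\ell)U(\ell)+\tfrac\lambda3(U*U*U)(\ell)=0,\qquad \ell\in\cS .
\end{equation}
The map $F$ preserves evenness, and $F'(U)=H^o_V$ with $V=\lambda U*U$.

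We record two identities. First, for $y\in Y$ and $m,m'\in\Gamma$,
\begin{equation}\label{second}
\begin{gathered}
\sigma(y+m+m')-\sigma(y+m)-\sigma(y+m')+\sigma(y)=2b_h(m,m'),\\
b_h(m,m'):=Jm\cdot Jm'-h(\omega\cdot m)(\omega\cdot m').
\end{gathered}
\end{equation}
Second, in the rescaled variable $\vartheta:=\theta/\e$ we have $|\partial_\vartheta D|=2|q+h\theta|$ and $(q+h\theta)^2=1+h(|k|^2-\sigma)$. Hence
\begin{equation}\label{slope}
|\partial_\vartheta D|\ge1\qquad\text{wherever }|\sigma|\le1 .
\end{equation}

\section{The unperturbed tori}\label{s3}

Put $U^0:=\sum_a\sqrt{I_a}(\one_{e_a}+\one_{-e_a})$ and $V^0:=\lambda U^0*U^0$. The nonzero values of $\lambda V^0$ are $2\sum_bI_b$ at $0$, $I_a$ at $\pm2e_a$, and $2\sqrt{I_aI_b}$ at $\pm e_a\pm e_b$ for $a\ne b$. Two distinct sites $m,m'$ are called \emph{adjacent} if $V^0(m-m')\neq0$, and \emph{components} refer to this relation.

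\subsection{The resonant blocks}

\begin{lemma}\label{comp}
There is $\varsigma\in(0,1)$ such that, for all small $\e\ge0$, $0\le h\le\e^2$ and every point $y$, each component of $\{m\in\cS_y:|\sigma(y+m)|\le\varsigma\}$ has diameter at most $L_n$. In particular it has at most $D_0:=(2L_n+1)^n$ elements.
\end{lemma}

\begin{proof}
Among three consecutive vertices of a simple path in this set, two lie in the same coset of $\Gamma$. They differ by a vector $m'\in\Gamma\setminus\{0\}$ with $\sum_a|m'_a|\le4$. There are at most $P:=2(2n+1)^4$ choices of the coset and of $m'$.

A simple path with $3(P+1)$ vertices contains $P+1$ disjoint consecutive triples, so one choice occurs twice. We obtain four vertices $m_0$, $m_0+m'$, $m_0+m$, $m_0+m+m'$ with $m\in\Gamma$ and $0<|m|\le6P+4\le L_n$. By \eqref{second}, $|Jm\cdot Jm'|\le2\varsigma+Ch$. This contradicts \eqref{G} if $\varsigma$ and $h$ are small. So simple paths have fewer than $3(P+1)$ vertices.
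\end{proof}

Let $\sigma^0(\ell):=|J\ell|^2-\pi(\ell)\sum_a\ell_a|j_a|^2$ be the value of $\sigma(o+\ell)$ at $\e=h=0$, and let $\cR:=\{\ell\in\cS:\sigma^0(\ell)=0\}$. By \eqref{omega},
\begin{equation}\label{Dexp}
D(o+\ell)=\e^{-1}\sigma^0(\ell)+\lambda\Big(\pi(\ell)\,\ell\cdot I-2\sum_bI_b\Big)+O(\e|\ell|^2).
\end{equation}
Thus, as $\e\to0$, the restriction of $H^o_{V^0}$ to $\cR$ tends to the matrix $L(I)$ with diagonal entries $\lambda\pi(\ell)\,\ell\cdot I$ and off-diagonal entries $V^0(\ell-\ell')$. It is block diagonal, with one block for each component of $\cR$, and Lemma~\ref{comp} applies to these components.

Since $\sigma^0(e_a+e_b-e_{b'})=2(j_a-j_{b'})\cdot(j_b-j_{b'})$, condition \eqref{G} shows that
\begin{equation}\label{tang}
\pm(e_a+e_b-e_{b'})\notin\cR\qquad\text{if }b'\notin\{a,b\}.
\end{equation}
In particular $\cC_0:=\{\pm e_1,\dots,\pm e_n\}$ is a component of $\cR$.

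\begin{lemma}\label{block}
There is an exponent $C_1$ such that the following holds for $I\in Q$ outside a set of measure $C/M_0$. For every component $\cC$ of $\cR$ that meets $\Lambda_{M_0}$, the matrix $L(I)$ is invertible on the even sequences supported in $\cC\cup(-\cC)$, and its inverse has norm at most $M_0^{C_1}$.
\end{lemma}

\begin{proof}
The entries of $L$ are polynomials in $\sqrt{I_1},\dots,\sqrt{I_n}$ with integer coefficients. We show that the relevant determinants are not identically zero.

Suppose first that no two sites of $\cC$ differ by a vector $2e_a$. Then the off-diagonal entries have even coefficients, and the determinant of the block is congruent to $\prod_{\ell\in\cC}\ell\cdot I$ modulo $2$. This product is nonzero modulo $2$, since each $\pi(\ell)$ is odd.

Otherwise $\ell,\ell-2e_a\in\cC$ for some $a$, and $\pi(\ell)=1$. From $\sigma^0(\ell)+\sigma^0(\ell-2e_a)=2|J\ell-j_a|^2$ we get $J\ell=j_a$. Then $m:=\ell-e_a\in\Gamma$ satisfies $Jm=0$ and $\sum_bm_b|j_b|^2=0$. So translation by $m$ preserves $\cR$, and $\cC=\cC_0+m$. The block is
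\[
\lambda\begin{pmatrix}A+m\cdot I&A\\A&A-m\cdot I\end{pmatrix},\qquad A_{ab}:=2\sqrt{I_aI_b}-I_a\one_{a=b}.
\]
Its determinant is $\pm(m\cdot I)^{2n}$, which is a nonzero polynomial if $m\ne0$. If $m=0$, the block acts on even sequences as $2\lambda A$, and $|\det A|=(2n-1)\prod_aI_a$.

We have at most $CM_0^n$ nonzero integer polynomials of degree at most $2D_0$. By Lemma~\ref{remez}, all of them exceed $M_0^{-2D_0(n+1)}$ in modulus outside a set of measure $C/M_0$. The entries of the blocks are $O(M_0)$, and Cramer's rule concludes.
\end{proof}

By \eqref{tang} we may define the even sequence
\[
U^{\rm in}:=U^0-\frac{\lambda\e}{3\sigma^0}\one_{\cS\setminus\cC_0}\,(U^0*U^0*U^0).
\]
It does not depend on $\mu$. Since $\frac13(U^0*U^0*U^0)(e_a)=(2\sum_bI_b-I_a)\sqrt{I_a}$, formula \eqref{Dexp} gives
\begin{equation}\label{init}
\|U^{\rm in}-U^0\|_2+\|F(U^{\rm in})\|_2\le C\e ,
\end{equation}
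also for complex $p$ within distance $1/2$ of the parameter set.

\subsection{Separation of the singular sites}

Let $\cD$ be the set of the parameters $p$ such that:
\begin{itemize}
\item[(D1)] $|\omega\cdot m|\ge\e M_0^{-1}|m|^{-n-1}$ for all $m\in\Z^n\setminus\{0\}$;
\item[(D2)] $|\det(b_h(m_i,m_j))_{i,j}|\ge R^{-C_2}$ for all integers $R\ge1/\e$ and all $m_1,\dots,m_r\in\Gamma\cap\Lambda_R$ such that $Jm_1,\dots,Jm_r$ are linearly independent.
\end{itemize}

\begin{lemma}\label{dioph}
Let $C_2$ be large enough. For fixed $h$, the set of $I$ violating \emph{(D1)} has measure at most $C/M_0$, and the set violating \emph{(D2)} has measure at most $Ch^{1/(2d+1)}$.
\end{lemma}

\begin{proof}
By \eqref{omega},
\begin{equation}\label{steep}
\partial_{I_a}(\omega\cdot m/\e)=\tfrac\lambda2(2\pi(m)-m_a).
\end{equation}
For $m\ne0$ one of these numbers has modulus at least $1/2$. This gives the first claim.

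Let $A:=(Jm_i\cdot Jm_j)$ and $w_i:=\omega\cdot m_i$. The determinant in (D2) equals $\det A-h\,w^t\operatorname{adj}(A)w$. Here $\det A\ge1/C$, because the $Jm_i$ are independent vectors of a lattice, and $|w^t\operatorname{adj}(A)w|\le CR^{2d}$. So (D2) holds at $R$ if $hR^{2d+1}\le1$.

Otherwise, the determinant is a quadratic polynomial in $I$. As $\operatorname{adj}(A)\ge(CR^2)^{-1}$, some $I_a^2$ has a coefficient of modulus at least $h\e^2/(CR^2)\ge R^{-2d-5}/C$. There are at most $CR^{nd}$ families $(m_i)$. By Lemma~\ref{remez}, for large $C_2$ they exclude in total a measure at most $R^{-2}$. We sum over $R>h^{-1/(2d+1)}$.
\end{proof}

\begin{lemma}\label{nondeg}
Let either $b=b_0$ and $R\ge C$, or $b=b_h$, $p\in\cD$ and $R\ge1/\e$. If $m_1,\dots,m_r\in\Gamma\cap\Lambda_R$ are linearly independent and $z$ lies in their real span, then
\[
|Jz|\le R^{C}\max_i|b(z,m_i)| .
\]
\end{lemma}

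\begin{proof}
For $b_0$, apply Cramer's rule to the Gram matrix of a maximal independent subfamily of the $Jm_i$. For $b_h$, if the $Jm_i$ are independent, use Cramer's rule and (D2).

If they are dependent, there is a nonzero integer combination $m_*$ of the $m_i$, with coefficients at most $R^C$, such that $Jm_*=0$. Then $b_h(z,m_*)=-h(\omega\cdot z)(\omega\cdot m_*)$, and (D1) gives $h|\omega\cdot z|\le R^C\max_i|b_h(z,m_i)|$. Hence $\max_i|b_0(z,m_i)|\le R^C\max_i|b_h(z,m_i)|$, and we are back in the first case.
\end{proof}

\begin{lemma}[Uniform separation]\label{sep}
There is an exponent $C_3\ge1$ such that the following holds for $p\in\cD$, $h\le h_*$, every point $y$ and every integer $S\ge C$. Let $m_0,\dots,m_L\in\cS_y$ be distinct, with $|m_{i+1}-m_i|\le S$ and $|\sigma(y+m_i)|\le1$. Suppose that $(Jm_i,\pi(m_i))$ takes each value at most $S$ times. Then $|m_L-m_0|\le S^{C_3}$.
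\end{lemma}

\begin{proof}
\emph{Step 1.} Let $b$ be as in Lemma~\ref{nondeg}, with $S\ge1/\e$ if $b=b_h$. Consider distinct $m_0,\dots,m_L\in\Gamma$, with the same bounds on steps and multiplicities, such that $|b(m_i,m_i)+\nu(m_i)|\le2$ for some affine function $\nu$. We claim that $L<S^{A^n}$ for a large integer $A=A(n,d)$.

Suppose not, and put $L_i':=S^{A^i}$ for $0\le i\le n$. To an interval of indices we associate the span of the differences $m_j-m_{j'}$ within it. The dimension of this span lies between $1$ and $n-1$, so it cannot drop $n$ times. Hence there are $i\ge1$ and an interval of length $L_i'$, with span $E$, all of whose subintervals of length $L_{i-1}'$ also have span $E$. Let $R:=SL_{i-1}'$.

For $j$ in this interval, let $\phi_j$ be the differential at $m_j$ of $m\mapsto b(m,m)+\nu(m)$. If $|j'-j|\le L_{i-1}'$, then $|\phi_j(m_{j'}-m_j)|\le CR^2$. These differences lie in $\Lambda_R$ and span $E$. By Cramer's rule, $|\phi_j(m)|\le R^C$ for all $m\in E\cap\Gamma\cap\Lambda_R$.

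Since $\phi_j-\phi_{j'}=2b(m_j-m_{j'},\cdot)$ and $m_j-m_{j'}\in E$, Lemma~\ref{nondeg} gives $|Jm_j-Jm_{j'}|\le R^C$ throughout the interval. So $Jm_j$ takes at most $R^C$ values there, and $L_i'\le SR^C\le(L_{i-1}')^{2C+1}$. This is false if $A>2C+1$.

\emph{Step 2.} Consider a chain as in the statement that lies in one coset of $\Gamma$. After a translation, $m_0=0$ and $\sigma(y+m)=b_h(m,m)+\nu(m)$ on $\Gamma$, with $\nu$ affine. If $S\ge1/\e$, Step~1 gives $L<S^{A^n}$.

If $S<1/\e$, we require $h_*\le\e^{2A^n+5}$. Then $h(\omega\cdot m_i)^2\le1$ for $i\le S^{A^n}$, and Step~1 with $b=b_0$ gives the same bound.

\emph{Step 3.} In a general chain, each run inside one coset has at most $S^{A^n}$ elements. So the elements of either coset form a chain with steps at most $S^{A^n+2}$. We apply Step~2 to these two chains.
\end{proof}

\section{The Newton iteration}\label{s4}

Fix the exponents
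\[
\alpha:=\frac1{20C_3},\qquad\kappa:=\frac\alpha3,\qquad\delta:=\frac{\alpha}{3n}.
\]
All scales $M,N$ are powers of two. Let $M^\flat$ be the least power of two not smaller than $(\log M)^{2/\kappa}$, and put
\[
s_M:=1+\frac1{\log_2M},\qquad K_M:=e^{M^{1/4}},\qquad\eta_M:=e^{-M^\kappa},\qquad\rho_M:=2^{-M^\flat}.
\]
Note that
\begin{equation}\label{scales}
s_{M/2}-s_M\ge(\log_2M)^{-2},\qquad\eta_{M^\flat}\le e^{-(\log M)^2},\qquad\rho_M\ge e^{-2(\log M)^{2/\kappa}} .
\end{equation}
We only use scales $M\ge N_0:=M_0^\flat$, and $N_0$ is as large as we wish.

An \emph{$M$-cell} is a half-open dyadic cube of side $\rho_M$ in $Q\times[0,1)$. We will define decreasing sets $\cP_M$, each a union of \emph{retained} $M$-cells. To each retained cell we attach a finitely supported even sequence $U_M(p)$. It is holomorphic in the complex $\rho_M$-neighbourhood of the cell, and real for real $p$. We write $V_M:=\lambda U_M*U_M$ and $H^y_M:=H^y_{V_M}$.

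\begin{definition}\label{good}
Let $y\in Y$ and $p\in\cP_N$. An \emph{$N$-column} at $y$ is a real sequence $g$ on $\cS_y$, supported in $\Lambda_N$, with $\|g\|_{s_N}\le K_N$. Its \emph{defect} is $\|H^y_Ng-\one_0\|_{s_N}$. The point $y$ is \emph{$N$-good} at $p$ if it has an $N$-column with defect at most $1/32$. It is \emph{$N$-fair} if it has one with defect at most $1/16$.
\end{definition}

For $M\le M_0$ we put $U_M:=U^{\rm in}$. For $M<M_0$ all cells are retained. An $M_0$-cell is retained if it contains a parameter at which the conclusion of Lemma~\ref{block} holds. For $M>M_0$, an $M$-cell inside $\cP_{M/2}$ is retained if it contains a parameter at which the following two conditions hold:
\begin{itemize}
\item[(M1)] $o+\ell$ is $M^\flat$-good for all $\ell\in\cS$ with $M/2<|\ell|\le M$;
\item[(M2)] for all $y=(k,\theta,q)\in Y$ with $|\theta|\le M^3$ and all $m\in\cS_y$ with $M^\delta\le|m|\le2M$, at least one of $y$ and $y+m$ is $M^\flat$-good.
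\end{itemize}
In each retained cell we fix one such parameter $p_*=(I_*,\mu_*)$.

\begin{proposition}\label{newton}
The sequences $U_M$ can be defined for all $M>M_0$ so that, on the complex neighbourhood of each retained cell,
\begin{equation}\label{conv}
\|F(U_M)\|_{s_M}\le C_*\e\,e^{-M^{2/5}},\qquad\|U_M-U_{M/2}\|_{s_{M/2}}\le C_*\e\,e^{-M^{1/3}} .
\end{equation}
Moreover, \emph{(M2)} holds at every $p\in\cP_M$ with ``fair'' in place of ``good''.
\end{proposition}

We take $C_*\e\le1$. The second bound in \eqref{conv} then has three consequences, which we use at each scale as soon as they are available. First, $\|V_M\|_{s_{M/2}}\le C_0$ for a constant $C_0$. Second,
\begin{equation}\label{sing}
\text{if $y$ is not $M$-good, then }|\sigma(y)|\le1,
\end{equation}
since otherwise $\one_0/D(y)$ is a column with defect at most $C_0\e$. Third, $\|V_M-V_N\|_{s_{M/2}}\le Ce^{-N^{1/3}}\le(16K_N)^{-1}$ for $M\ge N$. Hence an $N$-column $g$ with defect at most $1/16$ satisfies
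\begin{equation}\label{transfer}
\|H^y_Mg-\one_0\|_s\le1/8\qquad\text{for }M\ge N,\quad s\le\min\{s_N,s_{M/2}\}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{newton}]
By \eqref{init}, the first bound in \eqref{conv} holds at $M_0$ for a suitable $C_*$. Let $M>M_0$, assume the claims at all smaller scales, and fix a retained $M$-cell.

\emph{Stability of the conditions.} Let $N:=M^\flat$, and let $p$ be complex with $|p-p_*|\le2\rho_M$. Cauchy's estimate gives $\|V_N(p)-V_N(p_*)\|_{s_N}\le C\rho_M/\rho_N$. For $|\theta|\le M^3$ and $|m|\le3M$, the gradient of $D(y+m)$ in $p$ is at most $M^C$. So the defects of the columns occurring in (M1) and (M2) change by at most
\[
K_N(C/\rho_N+M^C)\,2^{-N}\le1/32 .
\]
This proves the last assertion of the proposition. It also shows that the columns given by (M1) at $p_*$ have defect at most $1/16$ on the whole complex neighbourhood.

\emph{An approximate inverse.} Put $s:=s_{M/2}$, $H:=H^o_{M/2}$ and $E_\ell:=\one_\ell+\one_{-\ell}$. For each $\ell$ with $\pi(\ell)=1$ and $|\ell|\le M$, we construct a real, even, finitely supported $G_\ell$, independent of $p$, such that
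\begin{equation}\label{Gell}
\|G_\ell\|_s\le\rho_M^{-1}\|E_\ell\|_s,\qquad\|HG_\ell-E_\ell\|_s\le\tfrac18\|E_\ell\|_s .
\end{equation}
If $|\ell|>M_0$, let $g$ be the column at $o+\ell$ given by (M1), in the cell of scale $M'\in[|\ell|,2|\ell|)$ that contains ours. Put $G_\ell(\ell'):=g(\ell'-\ell)+g(-\ell'-\ell)$. Then \eqref{Gell} follows from \eqref{transfer}.

If $|\ell|\le M_0$ and $\ell\notin\cR$, put $G_\ell:=\e E_\ell/\sigma^0(\ell)$. If $|\ell|\le M_0$ and $\ell\in\cR$, let $I_*$ be the marked value of the $M_0$-cell, let $f:=L(I_*)^{-1}E_\ell$ as in Lemma~\ref{block}, and put
\[
G_\ell:=f-\frac{\e}{\sigma^0}\one_{\cS\setminus\cR}\,\big(V^0(I_*)*f\big).
\]
In both cases $G_\ell$ is supported within distance $L_n+2$ of $\pm\ell$. Using \eqref{Dexp} and $\|V_{M/2}-V^0\|_s\le C_*\e$, we find $\|G_\ell\|_s\le M_0^C\|E_\ell\|_s$ and $\|HG_\ell-E_\ell\|_s\le(M_0^C\rho_{M_0}+C_*\e)\|E_\ell\|_s$. This gives \eqref{Gell}.

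Let $P$ be the linear map $E_\ell\mapsto G_\ell$ on the even sequences supported in $\Lambda_M$. In the norm $\|\cdot\|_s$ we have $\|P\|\le\rho_M^{-1}$ and $\|HP-\mathrm{Id}\|\le1/8$.

\emph{The new approximation.} Let $U:=U_{M/2}$ and $\epsilon:=C_*\e\,e^{-(M/2)^{2/5}}$. Write
\[
F(U+Pf)=F(U)+f+(HP-\mathrm{Id})f+\mathcal Q(Pf),
\]
where $\mathcal Q$ collects the quadratic and cubic terms. By \eqref{scales}, $\rho_M^{-2}\epsilon$ is small. So $f\mapsto f-\one_{\Lambda_M}F(U+Pf)$ maps the ball $\|f\|_s\le2\epsilon$ to itself and is a contraction there. Its fixed point is holomorphic in $p$, and real for real $p$.

Put $U_M:=U+Pf$. Then $F(U_M)$ vanishes on $\Lambda_M$ and $\|F(U_M)\|_s\le4\epsilon$. Therefore
\[
\|F(U_M)\|_{s_M}\le4\epsilon\,e^{-(s_{M/2}-s_M)\sqrt M},\qquad\|U_M-U\|_s\le2\epsilon/\rho_M,
\]
and \eqref{conv} follows from \eqref{scales}.
\end{proof}

\section{The linearized operator}\label{s5}

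To show that few cells are discarded, we need to know that most points are good. For $y\in Y$, let $\fs_N(y)$ be the smallest singular value of the rectangular matrix $\one_{\Lambda_{2N}}H^y_N\one_{\Lambda_N}$. Thus
\[
\fs_N(y)=\min\big\{\|\one_{\Lambda_{2N}}H^y_Nf\|_{l^2}:\ \operatorname{supp}f\subset\Lambda_N,\ \|f\|_{l^2}=1\big\}.
\]

\begin{theorem}\label{LDT}
Let $N\ge N_0$ and $p\in\cP_N\cap\cD$, with $h\le h_*$.
\begin{itemize}
\item[\rm(L1)] If $\fs_N(y)\ge e^{-N^\alpha}$, then $y$ is $N$-good.
\item[\rm(L2)] For all $k\in\LL$ and $q=\pm1$, the set of $\vartheta$ with $|\e\vartheta|\le N^3/2$ and $\fs_N(k,\e\vartheta,q)\le3e^{-N^\alpha}$ has measure at most $\eta_N$.
\end{itemize}
\end{theorem}

The proof is by induction on $N$. We first describe what (L1) and (L2) imply at a given scale.

\subsection{Resonance curves}

\begin{lemma}\label{curves}
Let $\cP_N^*$ be the set of $p\in\cP_N$ at which \emph{(L1)} and \emph{(L2)} hold.

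\emph{(a)} For $p\in\cP_N^*$ and all $k,q$, the set of $\vartheta$ for which $(k,\e\vartheta,q)$ is not $N$-good is covered by $N^C$ intervals of length $\eta_N$.

\emph{(b)} Let $\cI$ be a segment in a retained $N$-cell, parallel to one of the $I_a$-axes, and let $\Theta\ge N^2/\rho_N$. There is a set $E\subset\cI$ with $|E|\le N^C/\Theta$, and for each $(k,q)$ there are at most $N^C$ functions $\phi:\cI\to\R$ with Lipschitz constant $\Theta$, with the following property. If $p\in(\cI\setminus E)\cap\cP_N^*$ and $(k,\e\vartheta,q)$ is not $N$-good at $p$, then $|\vartheta-\phi(p)|\le\eta_N$ for one of these functions.
\end{lemma}

\begin{proof}
Let $\tau$ be the coordinate on $\cI$, fix $(k,q)$, and write $y=(k,\theta,q)$ with $\theta=\e\vartheta$. If $y$ is not good, then $\fs_N(y)<e^{-N^\alpha}$ by (L1). We will use the following fact. If the square matrix $\mathsf H:=\one_{\Lambda_N}H^y_N\one_{\Lambda_N}$ has an eigenvalue in $[-1,1]$, in particular if $\fs_N(y)\le1$, then
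\begin{equation}\label{m0}
|D(y+m_0)|\le C_0+1,\quad\text{and so}\quad|\sigma(y+m_0)|\le1,\qquad\text{for some }m_0\in\Lambda_N .
\end{equation}

\emph{High frequencies: $|\theta|\ge N^3/4$.} For $m\in\Lambda_N$ put $w:=\omega\cdot m=O(N)$ and $q':=q+\pi(m)$. A direct computation gives
\begin{equation}\label{dilation}
(\theta\partial_\theta-1)\,\sigma(y+m)=-\big(|k+Jm|^2+h\theta^2\big)+2q'w+hw^2 .
\end{equation}
Suppose that $\mathsf Hv=\nu v$, with $\|v\|_{l^2}=1$ and $|\nu|\le1$. By \eqref{m0}, $|\theta|\le|k+Jm_0|^2+2h\theta^2+1$. Hence $|\theta|\le2(|k+Jm|^2+h\theta^2)+CN^2$ for all $m\in\Lambda_N$. It follows that the right-hand side of \eqref{dilation} is at most $-(|\theta|+h\theta^2)/5$.

The diagonal part of $\mathsf H$ contributes at most $C_0+1$ to $\langle\mathsf Hv,v\rangle$ in modulus. We conclude that
\begin{equation}\label{mono}
\operatorname{sgn}(\theta)\,\langle\partial_\vartheta\mathsf H\,v,v\rangle\le-\tfrac1{10}(1+h|\theta|).
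\end{equation}
On the other hand, \eqref{steep} and Cauchy's estimate give $\|\partial_\tau\mathsf H\|\le CN(1+h|\theta|)+C/\rho_N$.

Let $\nu_i(\tau,\vartheta)$ be the $i$-th eigenvalue of $\mathsf H$. Take two points $(\tau,\vartheta)$ and $(\tau',\vartheta')$ in the high range, with the same sign of $\theta$, at which $|\nu_i|<e^{-N^\alpha}$. Suppose that $|\vartheta-\vartheta'|\ge\Theta|\tau-\tau'|$, and parametrize the segment joining them by $\vartheta$. Along it $\nu_i$ is Lipschitz, and its derivative is almost everywhere the expectation of the derivative of $\mathsf H$ in a unit eigenvector. By \eqref{mono}, this derivative has a fixed sign and modulus at least $1/20$ wherever $|\nu_i|\le1$. Hence $|\vartheta-\vartheta'|\le40e^{-N^\alpha}\le\eta_N$.

In all cases, therefore, $|\vartheta-\vartheta'|\le\Theta|\tau-\tau'|+\eta_N$. Taking $\tau=\tau'$ gives (a) in the high range. For (b) we use, for each $i$ and each sign of $\theta$, the function $\phi(\tau):=\inf(\vartheta'+\Theta|\tau-\tau'|)$, where the infimum is over all such points $(\tau',\vartheta')$. No exceptional set is needed here.

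\emph{Low frequencies: $|\theta|\le N^3/4$.} Let $\mathsf A:=\one_{\Lambda_{2N}}H^y_N\one_{\Lambda_N}$. The boundary points of $\{\vartheta:\fs_N<2e^{-N^\alpha}\}$ are zeros of the polynomial $\det(\mathsf A^t\mathsf A-4e^{-2N^\alpha})$, of degree at most $CN^n$. This polynomial is nonzero, because $\fs_N\to\infty$ as $|\vartheta|\to\infty$. So the set consists of at most $CN^n$ intervals, and (L2) gives (a).

For (b), replace $V_N$ on $\cI$ by its Taylor polynomial of degree $N$ at the midpoint. This changes $\fs_N$ into a function $\tilde\fs$ with $|\tilde\fs-\fs_N|\le C2^{-N}$. The determinant above becomes a polynomial $\mathsf P(\tau,\vartheta)$ of degree at most $N^C$, with $\mathsf P(\tau,\cdot)\not\equiv0$ for every $\tau$.

Let $y$ be not good at $p\in\cP_N^*$. By (L2) and continuity, there is $\vartheta'$ with $|\vartheta'-\vartheta|\le\eta_N$ and $\tilde\fs=2e^{-N^\alpha}$. In particular $\mathsf P(\tau,\vartheta')=0$, and \eqref{m0} holds at $\vartheta'$. This forces $|k|\le CN^3$, so only $N^C$ pairs $(k,q)$ occur. By \eqref{slope} and \eqref{steep}, it also confines $\vartheta'$ to $CN^n$ intervals of length $CN$ that do not depend on $\tau$. We apply Lemma~\ref{planar} to each pair $(k,q)$ and each of these intervals.
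\end{proof}

\subsection{The initial scales}

\begin{proof}[Proof of Theorem~\ref{LDT} for $N\le M_0$]
Here $\|V_N-V^0\|_2\le C\e$. Call $m$ \emph{singular} if $|\sigma(y+m)|\le\varsigma$, and \emph{regular} otherwise. For a set of sites $\cC$ let $H_\cC:=\one_\cC H^y_{V^0}\one_\cC$.

(L1) If $0$ is regular, $\one_0/D(y)$ is a column with defect $O(\e)$. Otherwise let $\cC$ be the component of singular sites containing $0$; by Lemma~\ref{comp}, $\cC\subset\Lambda_{L_n}$. For $f$ supported in $\cC$, put
\[
f^\sharp:=f-D(y+\cdot)^{-1}\one_{\rm regular}\,(V^0*f).
\]
Then $\|H^y_Nf^\sharp-H_\cC f\|_2\le C\e\|f\|_2$. If $\fs_N(y)\ge e^{-N^\alpha}$, testing on $f^\sharp$ gives $\|H_\cC^{-1}\|\le2e^{N^\alpha}$ for small $\e$. So $(H_\cC^{-1}\one_0)^\sharp$ is an $N$-column with defect at most $C\e\,e^{N^\alpha}\le1/32$.

(L2) Let $\fs_N(y)\le3e^{-N^\alpha}$, and let $f$ be a minimizer. On the regular sites $f$ is $O(\e)$. On the singular sites $H^y_{V^0}$ is block diagonal, with blocks of size at most $D_0$. Moreover the terms containing $h$ contribute $O(\e N^6)$ to $D$. Hence there is $\cC\subset\Lambda_N$, with at most $D_0$ elements, such that $H_\cC$ evaluated with $h=0$ has an eigenvalue of modulus at most $4e^{-N^\alpha}$.

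For $h=0$ we have $H_\cC=2\Sigma(\mathsf B-\vartheta)$. Here $\Sigma$ is a diagonal matrix of signs, and $\mathsf B$ is independent of $\vartheta$ and differs from a real diagonal matrix by $O(1)$. In a Schur triangularization of $\mathsf B$, the strictly triangular part is that of $\mathsf B-\mathsf B^*$, so it is $O(1)$. Consequently
\[
\|(\mathsf B-\vartheta)^{-1}\|\le C\max\{1,\operatorname{dist}(\vartheta,\operatorname{spec}\mathsf B)^{-D_0}\}.
\]
Summing over the sets $\cC$, we bound the measure in (L2) by $CN^{nD_0}e^{-N^\alpha/D_0}\le\eta_N$.
\end{proof}

\subsection{The inductive step}

Let $N>M_0$, and assume Theorem~\ref{LDT} at all smaller scales. Fix $p\in\cP_N\cap\cD$ with $h\le h_*$, and put $K':=K_{N^\flat}$. The sequence $g_m$ below is always a column at $y+m$, translated so that it is centred at the site $m$.

\begin{proof}[Proof of \emph{(L1)}]
Write $H:=H^y_N$, $s:=s_{N/2}$, $\zeta:=(s-s_N)/2$ and $S:=\lceil N^{3\alpha}\rceil$. Let $B$ be the set of $m\in\Lambda_N$ for which $y+m$ is not $N^\flat$-good.

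\emph{Clusters.} By (D1), the values of $\omega\cdot m/\e$ at distinct sites of $\Lambda_N$ differ by at least $(2N)^{-n-2}>\eta_{N^\flat}$. By Lemma~\ref{curves}(a) at scale $N^\flat$, the pair $(Jm,\pi(m))$ takes each value at most $(N^\flat)^C\le S$ times on $B$. By \eqref{sing} and Lemma~\ref{sep}, $B$ is a union of clusters $B_i$ of diameter at most $N^{1/5}$, at mutual distances greater than $S$. Their $S/3$-neighbourhoods $B_i^+$ are disjoint and have diameter at most $2N^{1/5}$.

\emph{A weight that is flat on the clusters.} The function $(s-\zeta)\max\{\sqrt{|m|},100N^{1/5}\}$ oscillates by at most $1/50$ on each $B_i^+$. Let $\phi$ be obtained by replacing it on each $B_i^+$ by one of its values there. Then, for all sites $m,m'$,
\begin{equation}\label{weight}
e^{\phi(m')-\phi(m)}\le2e^{(s-\zeta)\sqrt{|m-m'|}} .
\end{equation}
Let $f$ be supported in $\Lambda_N$, and put $\hat f:=e^{-\phi}f$ and $\hat w:=e^{-\phi}Hf$. We claim that
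\begin{equation}\label{apriori}
\|\hat f\|_{l^\infty}\le e^{2N^\alpha}\|\hat w\|_{l^\infty}.
\end{equation}

For $m\in\Lambda_N\setminus B$, choose an $N^\flat$-column $g_m$ with defect at most $1/32$, and put $r_m:=Hg_m-\one_m$. Since $H$ is symmetric, $f(m)=\langle g_m,Hf\rangle-\langle r_m,f\rangle$. Define
\[
\chi(m):=e^{-\zeta\sqrt{\operatorname{dist}(m,B)}},\qquad X:=\max_m\big(|\hat f(m)|-\chi(m)\|\hat f\|_{l^\infty}\big)_+ ,
\]
with $\chi=0$ if $B$ is empty. We have $\chi(m')\le\chi(m)e^{\zeta\sqrt{|m-m'|}}$. Together with \eqref{transfer} and \eqref{weight}, this gives
\[
|\hat f(m)|\le2K'\|\hat w\|_{l^\infty}+\tfrac14\big(X+\chi(m)\|\hat f\|_{l^\infty}\big),\qquad m\in\Lambda_N\setminus B .
\]
If $X>0$, the maximum is attained in $\Lambda_N\setminus B$. Hence $X\le4K'\|\hat w\|_{l^\infty}$.

Next,
\[
(H\hat f-\hat w)(m)=\sum_{m'}V_N(m-m')\big(1-e^{\phi(m')-\phi(m)}\big)\hat f(m').
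\]
The terms with $m$ and $m'$ in the same $B_i^+$ vanish. In every other term, either $\operatorname{dist}(m',B)\ge S/6$ or $|m-m'|\ge S/6$. Using $|\hat f|\le X+\chi\|\hat f\|_{l^\infty}$, we obtain
\[
\|H\hat f\|_{l^\infty}\le CK'\|\hat w\|_{l^\infty}+Ce^{-\zeta\sqrt{S/6}}\|\hat f\|_{l^\infty}.
\]
The hypothesis on $\fs_N(y)$ gives $\|\hat f\|_{l^\infty}\le CN^{n/2}e^{N^\alpha}\|H\hat f\|_{l^\infty}$. Since $\zeta\sqrt{S/6}\ge3N^\alpha$ by \eqref{scales}, the claim \eqref{apriori} follows.

\emph{The column.} By \eqref{apriori}, $|f(0)|\le e^{300N^{1/5}}\|e^{-\phi}Hf\|_{l^\infty}$ for all $f$ supported in $\Lambda_N$. The Hahn--Banach theorem in $c_0$ yields a real sequence $\tilde g$ with $\sum e^\phi|\tilde g|\le e^{300N^{1/5}}$ and $\langle\tilde g,Hf\rangle=f(0)$ for all such $f$. That is, $H\tilde g=\one_0$ on $\Lambda_N$, and $\|\tilde g\|_{s-\zeta}\le2e^{300N^{1/5}}\le K_N$.

Put $g:=\one_{\Lambda_N}\tilde g$. Then, on $\cS_y$,
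\[
Hg-\one_0=\one_{\Lambda_N^c}(V_N*g)-\one_{\Lambda_N}\big(V_N*(\one_{\Lambda_N^c}\tilde g)\big).
\]
As $s_N=s-2\zeta$, the defect of $g$ is at most $2C_0e^{-\zeta\sqrt N}K_N\le1/32$.
\end{proof}

\begin{proof}[Proof of \emph{(L2)}]
Fix $k$, $q$ and $\vartheta_0$ with $|\e\vartheta_0|\le N^3/2$. Write $y(z):=(k,\e z,q)$ and $H(z):=H_N^{y(z)}$ for complex $z$ in the disc $|z-\vartheta_0|\le r:=N^{-5}/K'$. Only the diagonal of $H(z)$ depends on $z$, and on $\Lambda_{2N}$ its derivative is $O(N^3)$.

Let $B$ now be the set of $m\in\Lambda_N$ for which $y(\vartheta_0)+m$ is not $N^\flat$-fair. By the last assertion of Proposition~\ref{newton}, $B$ has diameter less than $N^\delta$. Hence $|B|\le CN^{\alpha/3}$. For $m\in\Lambda_N\setminus B$, choose an $N^\flat$-column $g_m$ with defect at most $1/16$ at $\vartheta_0$. By \eqref{transfer} and the choice of $r$, we have $\|H(z)g_m-\one_m\|_0\le1/2$ on the whole disc.

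Let $N''<N$ be the least power of two not smaller than $(N^\flat)^{1/\kappa}$, and put $K'':=K_{N''}$. By Lemma~\ref{curves}(a), the real $\vartheta$ for which some $y(\vartheta)+m$ with $m\in B$ is not $N''$-good form a set of measure at most $Ne^{-N^\flat}<r/100$. So there is a real $\vartheta_*$ with $|\vartheta_*-\vartheta_0|\le r/100$ at which all these points are $N''$-good. For $m\in B$, let $g_m$ be the corresponding $N''$-column. Then $\|H(z)g_m-\one_m\|_0$ is at most $1/2$ at $z=\vartheta_*$, and at most $K''$ on the disc.

Define the operator $\cA(z)$ on $l^\infty(\Lambda_N)$ by $(\cA(z)f)(m):=\langle g_m,H(z)f\rangle$. Its $m$-th row is the restriction of $H(z)g_m$ to $\Lambda_N$. Its block on $\Lambda_N\setminus B$ therefore has an inverse of norm at most $2$ throughout the disc. The Schur complement $\mathsf S(z)$ of this block is a holomorphic $|B|\times|B|$ matrix with $\|\mathsf S(z)\|\le3K''$. Moreover $\|\mathsf S(\vartheta_*)^{-1}\|\le\|\cA(\vartheta_*)^{-1}\|\le2$. Thus
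\[
|\det\mathsf S(z)|\le(3K'')^{|B|},\qquad|\det\mathsf S(\vartheta_*)|\ge2^{-|B|}.
\]

Apply Lemma~\ref{cartan} to $\det\mathsf S$, with centre $\vartheta_*$, $R=r/50$ and $t=2N^\kappa$. By Cramer's rule, for real $\vartheta$ with $|\vartheta-\vartheta_0|\le r/100$ and outside a set of measure $re^{-2N^\kappa}$,
\[
\|\cA(\vartheta)^{-1}\|\le\exp\big(CN^\kappa|B|\log K''\big)\le\exp(N^{3\alpha/4}).
\]
(If $B$ is empty, this holds for all such $\vartheta$.) All the $g_m$ are supported in $\Lambda_{2N}$, so $\|\cA(\vartheta)f\|_{l^\infty}\le K''\|\one_{\Lambda_{2N}}H(\vartheta)f\|_{l^\infty}$. It follows that $\fs_N(y(\vartheta))>3e^{-N^\alpha}$ for these $\vartheta$.

Finally, by \eqref{m0} and \eqref{slope}, the set in (L2) lies in $CN^n$ intervals of length $C$. We cover it by $CN^n/r$ intervals of the above type. Its measure is then at most $CN^ne^{-2N^\kappa}\le\eta_N$.
\end{proof}

This completes the proof of Theorem~\ref{LDT}.

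\section{Measure estimates}\label{s6}

For a set $\mathcal X$ of parameters we write $\mathcal X(h):=\{I:(I,h/\e^2)\in\mathcal X\}$.

\begin{proposition}\label{measure}
For $0\le h\le h_*$ we have $|Q\setminus\cP_{M_0}(h)|\le C/M_0$, and
\[
\big|(\cP_{M/2}\cap\cD)(h)\setminus\cP_M(h)\big|\le M^{-\delta/2}\qquad\text{for }M>M_0 .
\]
\end{proposition}

\begin{proof}
The first bound is Lemma~\ref{block}. For the second, let $N:=M^\flat$. A parameter of $\cP_{M/2}\setminus\cP_M$ violates (M1) or (M2). Let $\mathcal X_a$ be the set of the parameters in $\cP_{M/2}\cap\cD$ at which a violation occurs for a vector $\ell$ or $m$ whose $a$-th component has maximal modulus. Inside an $N$-cell, failing to be $N$-good is an open condition on $(p,\theta)$. So $\mathcal X_a$ is a Borel set.

Let $\cI$ be a segment of length $\rho_N$ in a retained $N$-cell, parallel to the $I_a$-axis, at our value of $h$. By Theorem~\ref{LDT}, $\mathcal X_a\cap\cI\subset\cP_N^*$. We apply Lemma~\ref{curves}(b) with $\Theta:=M^\delta/8$. This is allowed, because $N^C/\rho_N=M^{o(1)}$.

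Let $p\in(\mathcal X_a\cap\cI)\setminus E$. If (M1) fails for $\ell$, then
\[
|\omega\cdot\ell/\e-\phi(p)|\le\eta_N
\]
for one of the functions attached to $(J\ell,\pi(\ell))$. If (M2) fails for $y=(k,\theta,q)$ and $m$, then $|k|\le CM^3$ by \eqref{sing}. Eliminating $\theta$, we get
\[
|\omega\cdot m/\e+\phi(p)-\phi'(p)|\le2\eta_N ,
\]
with $\phi$ attached to $(k,q)$ and $\phi'$ to $(k+Jm,q+\pi(m))$.

By \eqref{steep}, the functions $\omega\cdot\ell/\e$ and $\omega\cdot m/\e$ have slope at least $3\Theta$ in modulus along $\cI$. Each of the at most $M^C$ inequalities above therefore holds on a set of length at most $4\eta_N/\Theta$. By \eqref{scales},
\[
|\mathcal X_a\cap\cI|\le N^C/\Theta+M^C\eta_N\le\tfrac1nM^{-\delta/2}\rho_N .
\]
We conclude by Fubini's theorem, summing over the $N$-cells and over $a$.
\end{proof}

\section{The nonrelativistic results}\label{s7}

\subsection{Proof of Theorem \ref{thm1}}

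For $0\le h\le h_*$ define
\[
\cW_h:=\Big(\cD\cap\bigcap_M\cP_M\Big)(h).
\]
By Lemma~\ref{dioph} and Proposition~\ref{measure},
\[
|Q\setminus\cW_h|\le C/M_0+Ch^{1/(2d+1)}+CM_0^{-\delta/2}\le\gamma .
\]
For $I\in\cW_h$, by \eqref{conv} the sequences $U_M$ converge in $\|\cdot\|_1$ to a real even sequence $U$. It solves \eqref{F} and satisfies $\|U-U^0\|_1\le C_*\e$. We define $\Psi_{h,I}$ by \eqref{PsiU}. Together with (D1), this proves (i).

Let now $0<h\le h_*$ and $\mu=h/\e^2$, and note that $\mu\le h^{1/2}$. Let $M_h$ be the largest scale with $\rho_{M_h}>\mu$; it exceeds $M_0$ if $h_*$ is small. The parameters $(I,0)$ and $(I,\mu)$ lie in the same $M$-cell for all $M\le M_h$, and (D1) does not involve $h$. So an element of $\cW_0\setminus\cW_h$ either violates (D2) at $h$, or is discarded at a scale larger than $M_h$. Hence
\[
|\cW_0\setminus\cW_h|\le Ch^{1/(2d+1)}+CM_h^{-\delta/2}.
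\]
From $\rho_{2M_h}\le h^{1/2}$ and \eqref{scales} we get $\log(2M_h)\ge(\frac14\log\frac1h)^{\kappa/2}$. This proves \eqref{meas} with $\beta=\kappa/4$.

It remains to prove (ii). Let $I\in\cW_0$ and $W_M:=U_M-U_{M/2}$ for $M>M_0$. On the cell containing $(I,0)$, the function $W_M(I,\cdot)$ is holomorphic for $|\mu|<\rho_M$ and bounded there by $e^{-M^{1/3}}$ in $\|\cdot\|_1$. Its Taylor coefficients at $\mu=0$ satisfy $\|W_M^{(i)}\|_1\le e^{-M^{1/3}}\rho_M^{-i}$. By \eqref{scales} they are summable in $M$ for each $i$.

Suppose that also $I\in\cW_h$. Then
\[
\Big\|W_M(I,\mu)-\sum_{i<r}\mu^iW_M^{(i)}\Big\|_1\le C_r\,e^{-M^{1/3}}(\mu/\rho_M)^r .
\]
Indeed, if $\mu\le\rho_M/2$, the two parameters lie in the same cell and this is Taylor's formula. If $\mu>\rho_M/2$, each term on the left satisfies the bound separately. We sum over $M$ and recall that $U^{\rm in}$ does not depend on $\mu$. This gives \eqref{expansion}, with $\Psi_I^{(i)}$ associated by \eqref{PsiU} with $\e^{-2i}\sum_MW_M^{(i)}$. \qed

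\subsection{Proof of Theorem \ref{thm2}}

Put $c_*:=h_*^{-1/2}$. By Fubini's theorem and \eqref{meas},
\[
\int_{\cW_0}\int_{[c_*,\infty)\setminus\mathcal V_I}\frac{dc}c\,dI\le\int_{c_*}^\infty e^{-(2\log c)^\beta}\,\frac{dc}c<\infty .
\]
So the inner integral is finite for almost every $I$. The statement on sequences follows from \eqref{meas} and the Borel--Cantelli lemma.

The functions $\psi_{h,I}$ and $\psi_{0,I}$ are obtained by evaluating $\Psi_{h,I}$ and $\Psi_{0,I}$ along the same linear flow. Therefore \eqref{expansion} with $r=1$ implies \eqref{limit} for all times.

For the optimality, write $\psi:=\psi_{0,I}$. Let $v:=e^{\iu c^2t}u$ solve \eqref{NLSW}; we may assume that $\Delta_*:=\|v-\psi\|_{L^\infty}\le1$. Take $\chi\in C_c^\infty(\R)$ with $\int\chi=1$, and put
\[
[f]_T:=\frac1{T|\T^d|}\iint\chi(t/T)\,e^{-\iu(j_1\cdot x-\omega_1t)}f(t,x)\,dx\,dt .
\]
Since $v$ and $\psi$ are bounded, integration by parts gives, as $T\to\infty$,
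\begin{align*}
(|j_1|^2-2\omega_1-h\omega_1^2)[v]_T+\lambda\big[|v|^2v\big]_T&=O(1/T),\\
(|j_1|^2-2\omega_1)[\psi]_T+\lambda\big[|\psi|^2\psi\big]_T&=O(1/T).
\end{align*}
Subtracting, we find $h\omega_1^2|[\psi]_T|\le C\Delta_*+O(1/T)$. By (D1), $\omega_1\ne0$, and $[\psi]_T$ tends to the coefficient of $e^{\iu\varphi_1}$ in $\Psi_{0,I}$. This coefficient is at least $\sqrt\e/2$. Hence $\Delta_*\ge C^{-1}\omega_1^2\sqrt\e\,h$. \qed

\appendix
\section{Technical results}

The first two lemmas are classical. The first follows from the Remez inequality of \cite{BG}. The second is Cartan's lower bound for holomorphic functions \cite[Lecture~11]{Lev}.

\begin{lemma}\label{remez}
Let $P$ be a real polynomial of degree at most $D$ on a fixed box in $\R^n$, with a coefficient of modulus at least $A>0$. Then $|\{|P|\le t\}|\le C(t/A)^{1/D}$, where $C$ depends only on $D$ and the box.
\end{lemma}

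\begin{lemma}\label{cartan}
Let $f$ be holomorphic for $|z-z_*|\le2eR$, with $f(z_*)\neq0$ and $|f|\le A|f(z_*)|$, and let $t\ge1$. Then $|f(z)|\ge A^{-Ct}|f(z_*)|$ for $|z-z_*|\le R$, outside a union of discs whose radii sum to at most $Re^{-t}$. Here $C$ is an absolute constant.
\end{lemma}

The last lemma is a planar form of the semialgebraic decomposition in \cite[Lemma~9.9]{Bou05}.

\begin{lemma}\label{planar}
Let $P(\tau,\vartheta)$ be a real polynomial of degree at most $D$ with $P(\tau,\cdot)\not\equiv0$ for all $\tau\in\cI$. Here $\cI$ and $\mathcal J$ are bounded intervals of positive length. For every $\Theta>0$ there is $E\subset\cI$ with $|E|\le CD^2|\mathcal J|/\Theta$ such that the zeros of $P$ in $(\cI\setminus E)\times\mathcal J$ lie on at most $CD^3$ graphs of $\Theta$-Lipschitz functions on $\cI$.
\end{lemma}

\begin{proof}
We may assume that $P$ is square-free and has no factor depending on $\tau$ alone. Enlarge $\mathcal J$ slightly to $[\vartheta_-,\vartheta_+]$ and decrease $\Theta$ slightly, so that no factor of $P$ is $\vartheta-\vartheta_\pm$ or a polynomial in $\vartheta\pm\Theta\tau$.

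If an irreducible factor $P_1$ of $P$ divided $\partial_\tau P\pm\Theta\partial_\vartheta P$, it would divide $\partial_\tau P_1\pm\Theta\partial_\vartheta P_1$. The latter has lower degree and would vanish, which we have just excluded. So $P$ is coprime to
\[
(\vartheta-\vartheta_-)(\vartheta-\vartheta_+)\,\partial_\vartheta P\,\big((\partial_\tau P)^2-\Theta^2(\partial_\vartheta P)^2\big).
\]
By B\'ezout's theorem, these two polynomials have at most $CD^2$ common zeros. Their abscissas cut $\cI$ into at most $CD^2$ intervals.

Over each of these intervals, the zeros of $P$ in $\mathcal J$ form at most $D$ smooth graphs, whose slopes are never $\pm\Theta$. If one graph has slope greater than $\Theta$ in modulus, the interval has length at most $|\mathcal J|/\Theta$. We put these intervals, and the cut points, into $E$. The remaining graphs extend to $\Theta$-Lipschitz functions on $\cI$.
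\end{proof}

\end{document}
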